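# Optimal Gaussian distributed phase sensing of many linear combinations with arbitrary weights

Claude

*Autonomous unpublished manuscript*

## Abstract

A network of optical sensors is often asked for several linear combinations of its phases. For one combination, Oh, Jiang and Lee showed that the best zero-mean Gaussian probe uses a separate squeezed vacuum for each sign of the weights. We treat any number $k$ of combinations and all Gaussian probes, including displaced, mixed and ancilla-assisted ones. For every photon number $N$ and arbitrary losses at the nodes, a convex program gives the optimal total error within a factor $8/3$. This accuracy is reached by displaced light, at most $k$ squeezed vacua and local homodyne detection. Without loss, the same scheme is asymptotically optimal for sign-balanced weights, which include every network of Mach-Zehnder interferometers. The optimal error then lies between $\mathcal K/[4N(N+2k)]$ and $\mathcal K/[4N(N+1)]$, where $\sqrt{\mathcal K}$ is a minimal rescaled nuclear norm of the weight matrix. Keeping the sources separate, which is optimal for $k=1$, can cost a factor of order $k$. For general weights we give an exact variational formula for the Heisenberg constant and show that it is NP-hard to evaluate, although $\mathcal K$ determines it within a factor of two.

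## I. Introduction

Squeezing lowers the noise of an optical phase measurement below that of laser light of the same energy [1]. In a sensor network the squeezed light can be shared, and a global property of the phases can then be measured better than with independent probes [2,3]. Gaussian states are the natural resource for this task, since squeezers, lasers and beam splitters suffice to prepare them. One would like to know the best precision they allow for a given photon budget, and which network reaches it.

Much is known when a single number is wanted. A squeezed vacuum is the best Gaussian probe of one parameter of a passive circuit [4], and recent work adds ancillas [5] and modal constraints [6]. Oh, Jiang and Lee [7] considered a linear combination of unknown phases with weights of both signs. They found the optimum among zero-mean Gaussian probes, which treats the two signs independently, and they left displacement and loss open. One squeezed vacuum combined with coherent light also gives Heisenberg scaling for arbitrary weights [8,9].

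Imaging, gradiometry and wavefront sensing call for several combinations at once. This problem has been studied for qubit networks [10,11]. Conlon *et al.* [12] recently expressed the optimum over all probes as a semidefinite program and applied it to bosonic displacements. That program does not give the Gaussian limit for phases, because non-Gaussian states of fixed mean energy have unbounded phase information. Known Gaussian results include the estimation of all phases with equally squeezed inputs [13], multimode squeezing criteria [14], probe designs for scattering systems [15], and the number of parameters that a given number of squeezers can bring to Heisenberg scaling [16]. To our knowledge, the optimal Gaussian error for a general set of phase combinations has not been determined.

In this work we bound that error from both sides for any $k$ combinations of $M$ phases. The bounds differ by a factor $8/3$, whatever the weights, photon number and losses [Eq. (10)]. For lossless networks with sign-balanced weights they match up to a factor $1+2k/N$ [Eq. (14)]. We then show that the separation principle of Ref. [7] is special to $k=1$: every scheme whose sources do not interfere can be worse by a factor of order $k$ [Eq. (17)]. Finally, we give the exact large-$N$ constant for all weights [Eq. (19)]. The scheme we use combines displacement with multimode squeezing in a familiar way [1,8,9,14]. Our contribution is its tuning for general weights and the proof that no Gaussian probe does substantially better.

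## II. Results

### A. Multiparameter estimation theory

We estimate $f=W^{\mathsf T}\phi$, where $\phi\in\mathbb R^M$ is unknown and $W$ is a real $M\times k$ matrix. Its row $w_i\in\mathbb R^k$ lists the weights of node $i$, and we assume $w_i\ne0$. The figure of merit is the sum of the $k$ mean square errors. Any positive cost matrix can be absorbed into $W$.

Let $H$ be the quantum Fisher information matrix (QFIM) for $\phi$. By the quantum Cramér-Rao bound [17], every locally unbiased estimator has total error at least

$$
\mathcal E(H)=\sup_{V\in\mathbb R^{M\times k}}\left(2\operatorname{Tr}V^{\mathsf T}W-\operatorname{Tr}V^{\mathsf T}HV\right). \tag{1}
$$

This equals $\operatorname{Tr}W^{\mathsf T}H^{-1}W$ if the columns of $W$ lie in the support of $H$, and is infinite otherwise. It does not increase when $H$ grows in the positive semidefinite order $\preceq$.

We write $D_x$ for the diagonal matrix with entries $x_i$. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the Euclidean norm, the Frobenius norm and the nuclear norm (the sum of singular values).

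### B. Distributed Gaussian phase sensing

Node $i$ applies $e^{-i\phi_i\hat N_i}$ to one mode, followed by pure loss of transmissivity $\eta_i\in(0,1]$. Put $\ell_i=(1-\eta_i)/\eta_i$. The probe is any Gaussian state of these modes and of lossless ancillas. Its input photon numbers $n_i=\langle\hat N_i\rangle$ obey $\sum_i n_i\le N$. The phase reference is free, as in Ref. [7], and so are the ancillas.

Let $\mathcal E^*$ be the infimum of $\mathcal E(H)$ over these probes. A finite error requires $n_i>0$ for all $i$, which we assume.

*A bound for all Gaussian probes –* Our lower bounds rest on one inequality. We state it for nodes that may carry several modes, such as time slots, all receiving the same phase. Let $A_{\mu\nu}=\langle\hat a_\mu^\dagger\hat a_\nu\rangle$, with the mean field included, and define

$$
G_{ij}=\sum_{\mu\in i}\sum_{\nu\in j}|A_{\mu\nu}|^2 .
$$

Since $A\succeq0$, the Schur product theorem and $|A_{\mu\nu}|^2\le A_{\mu\mu}A_{\nu\nu}$ give

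$$
G\succeq0,\qquad 0\le G_{ij}\le n_in_j . \tag{2}
$$

Appendix A proves that every Gaussian probe satisfies

$$
H\preceq4\,[\operatorname{Cov}(\hat N_i,\hat N_j)]_{ij}\preceq 8\,(G+D_n). \tag{3}
$$

The QFIM of a displaced probe can have negative entries, but the matrix that dominates it cannot.

*One combination –* Let $k=1$. Let $\omega_\pm$ be the total magnitude of the positive and negative weights, and $N_\pm$ the photon numbers at those nodes. Choose $v_i=a\ge0$ on the positive nodes and $v_i=-b\le0$ on the others. Equations (2) and (3) give

$$
v^{\mathsf T}Hv\le8a^2N_+(N_++1)+8b^2N_-(N_-+1).
$$

Optimizing $a$ and $b$ in Eq. (1) yields

$$
\mathcal E(H)\ge\frac{\omega_+^2}{8N_+(N_++1)}+\frac{\omega_-^2}{8N_-(N_-+1)} . \tag{4}
$$

This is the lossless error of the scheme of Ref. [7], which is therefore optimal also when displacement is allowed. We now turn to general $k$.

### C. Scheme with at most $k$ squeezed vacua

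Choose orthonormal vectors $u_a\in\mathbb R^M$, at most $k$ of them. A real beam-splitter network (BSN) sends a vacuum squeezed in $\hat p$, with parameter $r_a$, into the collective mode $u_a$. Mode $i$ is then displaced by a real amplitude $\alpha_i>0$.

The probe contains $\sum_i\alpha_i^2+\sum_a\sinh^2r_a$ photons. Its $\hat p$ quadratures have covariance $Z^{-1}/2$, where

$$
Z=I+\sum_a(e^{2r_a}-1)\,u_au_a^{\mathsf T}.
$$

Each node measures $\hat p_i$, with phases counted from the operating point. The outcome $p_i$ has mean $-\sqrt{2\eta_i}\,\alpha_i\sin\phi_i$, so $-p_i/(\sqrt{2\eta_i}\,\alpha_i)$ is a locally unbiased estimate of $\phi_i$. Applying $W^{\mathsf T}$ to these estimates gives the total error

$$
\mathcal E_{\rm hom}=\tfrac14\operatorname{Tr}\!\left[W^{\mathsf T}D_\alpha^{-1}(Z^{-1}+D_\ell)D_\alpha^{-1}W\right]. \tag{5}
$$

This is the error of an explicit estimator, so $\mathcal E^*\le\mathcal E_{\rm hom}$, and no question of measurement compatibility arises.

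*Tuning without loss –* Define

$$
\mathcal K(W)=\min_{\pi_i>0,\ \sum_i\pi_i\le1}\big\|D_\pi^{-1/2}W\big\|_*^2 . \tag{6}
$$

This is a convex program in the variables $\pi_i^{-1/2}$. Take an optimal $\pi$. Let $s_a$ be the nonzero singular values of $D_\pi^{-1/2}W$ and $u_a$ the corresponding left singular vectors, so that $\sum_as_a=\sqrt{\mathcal K}$. Split the budget as $N=N_d+N_s$ and set

$$
\alpha_i^2=N_d\,\pi_i,\qquad \sinh^2r_a=N_s\,s_a/\sqrt{\mathcal K}.
$$

We have $e^{2r}=z(\sinh^2r)$ with $z(x)=(\sqrt x+\sqrt{x+1})^2$. This function is positive and concave, so $z(tx)\ge t\,z(x)$ for $0\le t\le1$. Equation (5) becomes

$$
\mathcal E_{\rm hom}=\sum_a\frac{s_a^2e^{-2r_a}}{4N_d}\le\frac{\mathcal K}{4N_d\,z(N_s)} .
$$

The choice $N_s=N^2/(2N+1)$, known from the single-mode problem [18], gives $z(N_s)=2N+1$ and $N_d=N(N+1)/(2N+1)$. Hence

$$
\mathcal E_{\rm hom}\le\frac{\mathcal K(W)}{4N(N+1)} . \tag{7}
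$$

### D. Near-optimality for arbitrary weights, photon number and loss

For positive $n_i$ and a real symmetric matrix $S\succeq0$, put

$$
\Sigma(n,S)=\tfrac18D_n^{-1/2}\left[(I+S)^{-1}+2D_\ell\right]D_n^{-1/2}, \tag{8}
$$

and define

$$
\mathcal L=\min\left\{\operatorname{Tr}W^{\mathsf T}\Sigma(n,S)W:\ \textstyle\sum_in_i\le N,\ \operatorname{Tr}S\le N\right\}. \tag{9}
$$

The function $\operatorname{Tr}X^{\mathsf T}(I+S)^{-1}X$ is jointly convex in $X$ and $S$. Equation (9) is therefore a convex program in $S$ and the $n_i^{-1/2}$.

*Result 1 –* For all $W$, $N$ and $\eta_i$, the scheme of Sec. II C can be tuned so that

$$
\mathcal L\le\mathcal E^*\le\mathcal E_{\rm hom}\le\tfrac83\,\mathcal L . \tag{10}
$$

For the lower bound, take any Gaussian probe and set $S=D_n^{-1/2}GD_n^{-1/2}$. By Eq. (2), $S\succeq0$ and $\operatorname{Tr}S\le N$. Without loss, Eq. (3) says exactly that $H\preceq\Sigma(n,S)^{-1}$. Appendix B shows that this inequality persists with loss. Hence $\mathcal E(H)\ge\mathcal L$.

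For the upper bound, take an optimal pair $(n,S)$. Let $U$ be an isometry onto the column space of $D_n^{-1/2}W$. Since

$$
U^{\mathsf T}(I+S)^{-1}U\succeq(I+U^{\mathsf T}SU)^{-1},
$$

compressing $S$ to that space increases neither the objective nor the trace. We may thus write $S=\sum_at_au_au_a^{\mathsf T}$ with at most $k$ terms. Choose

$$
\alpha_i^2=\tfrac34n_i,\qquad\sinh^2r_a=\tfrac14t_a ,
$$

which uses at most $N$ photons. Since $e^{2r}\ge1+4\sinh^2r$, we have $Z\succeq I+S$. Therefore

$$
\tfrac14D_\alpha^{-1}(Z^{-1}+D_\ell)D_\alpha^{-1}\preceq\tfrac13D_n^{-1/2}\left[(I+S)^{-1}+D_\ell\right]D_n^{-1/2}\preceq\tfrac83\Sigma(n,S),
$$

which proves Eq. (10).

Ancillas, additional squeezers and joint measurements can thus improve on the homodyne scheme by at most a factor $8/3$, however large the network is.

### E. Optimality for sign-balanced weights

From here on the network is lossless.

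*General weights –* Let $X$ have rank at most $k$, and let $S\succeq0$ and $c>0$. Then

$$
\operatorname{Tr}X^{\mathsf T}(cI+S)^{-1}X\ge\frac{\|X\|_*^2}{ck+\operatorname{Tr}S}. \tag{11}
$$

To see this, let $Q$ be the partial isometry in the polar decomposition of $X$. Apply the Cauchy-Schwarz inequality to $\|X\|_*=\operatorname{Tr}Q^{\mathsf T}X$, and use $\operatorname{Tr}Q^{\mathsf T}(cI+S)Q\le ck+\operatorname{Tr}S$.

Taking $X=D_n^{-1/2}W$ and $c=1$ in Eq. (9), and using Eq. (7), we obtain

$$
\frac{\mathcal K(W)}{8N(N+k)}\le\mathcal E^*\le\frac{\mathcal K(W)}{4N(N+1)} . \tag{12}
$$

*Using the signs –* Group the nodes by the line in $\mathbb R^k$ that contains $w_i$. On line $j$ write $w_i=c_ie_j$, with $e_j$ a unit vector. Let $\omega_{j+}$ and $\omega_{j-}$ be the sums of $|c_i|$ over the positive and the negative $c_i$. Let $\widetilde W$ have one row for each line, equal to

$$
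\big(\omega_{j+}^{2/3}+\omega_{j-}^{2/3}\big)^{3/2}e_j .
$$

We call $W$ *sign-balanced* if $\omega_{j+}=\omega_{j-}$ on every line.

Every network of Mach-Zehnder interferometers is sign-balanced, whichever combinations of its phase differences are wanted, because the two arms of an interferometer have opposite rows. So is an inversion-symmetric array that measures odd spatial moments, such as a gradient.

*Result 2 –* For every $W$,

$$
\mathcal E^*\ge\frac{\mathcal K(\widetilde W)}{8N(N+2k)} . \tag{13}
$$

If $W$ is sign-balanced, then

$$
\boxed{\ \frac{\mathcal K(W)}{4N(N+2k)}\le\mathcal E^*\le\frac{\mathcal K(W)}{4N(N+1)}\ } \tag{14}
$$

The proof, in Appendix C, uses $G_{ij}\ge0$: correlations between nodes with opposite rows cannot raise the bound of Eq. (3) in the relevant directions.

The homodyne scheme is thus optimal among all Gaussian probes up to a factor $(N+2k)/(N+1)$, which does not depend on $M$. For Mach-Zehnder networks, convexity lets us take $\pi$ equal on the two arms. Each interferometer then receives coherent light at one port and its share of the squeezed vacua at the other.

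*Closed form –* Let $\sigma=\sum_i\|w_i\|$. Appendix C also shows that

$$
\mathcal K(W)=k\sigma^2\quad\text{if}\quad\sum_i\frac{w_iw_i^{\mathsf T}}{\|w_i\|}=\frac{\sigma}{k}I . \tag{15}
$$

Two examples show that the lower bounds cannot be improved in general, at any $N$. For $W=I$, a product of equal squeezed vacua has error $M^3/[8N(N+M)]$, the lower bound of Eq. (12). For the half-differences of $k$ interferometers, such a product has error $k^3/[4N(N+2k)]$, the lower bound of Eq. (14).

### F. Schemes with separate sources

Call a probe *source-separated* if it is a product of finitely many single-mode Gaussian sources, each spread by its own BSN over modes that no other source uses. Different sources may visit the same node in different time slots, and any joint measurement is allowed. This class contains the scheme of Ref. [7] and its repeated use on any list of combinations. It is optimal for $k=1$ by Eq. (4).

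Consider $M=2^k$ nodes labelled by $\epsilon\in\{\pm1\}^k$, with rows $w_\epsilon=\epsilon/M$. The targets are the $k$ first-order Walsh coefficients of the phase pattern. The weights are sign-balanced, and Eq. (15) gives $\mathcal K=k^2$. Hence

$$
\frac{k^2}{4N(N+2k)}\le\mathcal E^*\le\frac{k^2}{4N(N+1)} . \tag{16}
$$

Applying the scheme of Ref. [7] to each coefficient with $N/k$ photons gives $k^3/[4N(N+2k)]$, which is $k$ times larger when $N\gg k$. No other use of separate sources removes this growth.

*Result 3 –* For these weights, every source-separated probe with at most $N$ photons satisfies

$$
\mathcal E(H)\ge\frac{k^3}{128\,N\,(\sqrt N+\sqrt2\,k)^2} . \tag{17}
$$

The proof is in Appendix D. As $N\to\infty$, the ratio to the optimum is at least $k/32$.

The order $k$ is the worst possible. For any $W$, rotate the targets so that the columns of $D_\pi^{-1/2}W$ have norms $s_a$, with $\pi$ optimal in Eq. (6). By the Cauchy-Schwarz inequality, column $a$ of $W$ then has $1$-norm at most $s_a$. The scheme of Ref. [7] estimates it from $N_a$ photons with error at most $s_a^2/(4N_a^2)$ (Eq. (6) there). The choice $N_a\propto s_a^{2/3}$ gives a total error of at most

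$$
\frac{\big(\sum_as_a^{2/3}\big)^3}{4N^2}\le\frac{k\,\mathcal K}{4N^2}.
$$

By Eq. (12), this is at most $2k(1+k/N)\,\mathcal E^*$.

### G. Exact Heisenberg constant for arbitrary weights

For a real $2M\times2M$ matrix $\Xi\succeq0$ with $2\times2$ blocks $\Xi^{(i,j)}$, let $G^\Xi_{ij}=\|\Xi^{(i,j)}\|_F^2$. A Gram matrix of this kind also describes the leading part of the QFIM in Ref. [16]. Define

$$
\mathcal C(W)=\min_{\Xi\succeq0,\ \operatorname{Tr}\Xi=1}\mathcal E(G^\Xi). \tag{18}
$$

*Result 4 –* For every $W$ and $N$,

$$
\frac{\mathcal C(W)}{8(N+M/2)^2}\le\mathcal E^*\le\frac{\mathcal C(W)}{8N^2}. \tag{19}
$$

Given rational $W$ and $c$, it is NP-hard to decide whether $\mathcal C(W)\le c$.

The proof is in Appendix E. Equations (12), (14) and (19) imply $\mathcal K\le\mathcal C\le2\mathcal K$, with $\mathcal C=\mathcal K$ for $W=I$ and $\mathcal C=2\mathcal K$ for sign-balanced weights. Unless $\mathrm P=\mathrm{NP}$, no efficient formula gives the exact constant for all weights.

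Our reduction adapts the one used for the square-root rank of a matrix [19] and establishes weak NP-hardness. NP-hardness of choosing Gaussian probes in metrology has also been reported in Ref. [20]. We include the reduction to locate the limit of exact formulas in the present problem.

## III. Discussion

We have extended the theory of optimal Gaussian distributed phase sensing from one linear combination to arbitrarily many. Displaced light with at most $k$ squeezed vacua and local homodyne detection is always within a factor $8/3$ of the best Gaussian probe. It is asymptotically optimal for lossless Mach-Zehnder networks. Interference between sources, which is unnecessary for one combination, can reduce the error by a factor of order $k$.

In our accounting, $N$ counts all photons spent on all $k$ estimates. Since Eq. (3) allows several modes per node, the lower bounds in Eqs. (10) and (12)–(14) also cover any predetermined sequence of Gaussian probes with that total.

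A different problem arises if only the photon number per run is limited and the probe may change between many runs [21]. Equations (2) and (3) give $\operatorname{Tr}V^{\mathsf T}HV\le8N(N+1)\max_i\|v_i\|^2$ in every run, where $v_i$ are the rows of $V$. Choosing $v_i\propto w_i/\|w_i\|$ bounds the error, normalized to one run, by $\sigma^2/[8N(N+1)]$ from below. This is attained by sending a squeezed vacuum through node $i$ alone in a fraction $\|w_i\|/\sigma$ of the runs. In that accounting neither the sign penalty of Ref. [7] nor the gap of Sec. II F appears.

Our statements concern Gaussian probes and local estimation near a known operating point. We do not know the best constant in Eq. (10), or the exact optimum for several combinations under loss. Whether an efficient algorithm can approximate $\mathcal C(W)$ to better than a factor of two is also open.

## Appendix A: Bound on the QFIM of Gaussian probes

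For any probe, $v^{\mathsf T}Hv\le4\operatorname{Var}(\sum_iv_i\hat N_i)$, with equality for pure probes without loss [17]. This is the first inequality of Eq. (3).

Put $\alpha_\mu=\langle\hat a_\mu\rangle$ and $B_{\mu\nu}=\langle\hat a_\mu\hat a_\nu\rangle$. Wick's theorem, written with uncentered moments, gives

$$
\operatorname{Cov}(\hat a_\mu^\dagger\hat a_\mu,\hat a_\nu^\dagger\hat a_\nu)=|A_{\mu\nu}|^2+|B_{\mu\nu}|^2+\delta_{\mu\nu}A_{\mu\mu}-2|\alpha_\mu|^2|\alpha_\nu|^2 . \tag{A1}
$$

Let $\Lambda$ be the diagonal matrix with the real entry $v_i$ on every mode of node $i$. With a bar denoting complex conjugation,

$$
\operatorname{Var}\Big(\sum_iv_i\hat N_i\Big)=\operatorname{Tr}[\Lambda A\Lambda(I+A)]+\operatorname{Tr}[\Lambda B\Lambda\bar B]-2(\alpha^\dagger\Lambda\alpha)^2 . \tag{A2}
$$

The first term equals $v^{\mathsf T}(G+D_n)v$, and the last is not positive. It remains to show that the second term is at most the first.

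The Gram matrix of the operators $\hat a_\mu$ and $\hat a_\mu^\dagger$ is

$$
\begin{pmatrix}A&\bar B\\ B&I+\bar A\end{pmatrix}\succeq0 .
$$

Hence $B=(I+\bar A)^{1/2}\,\Theta\,A^{1/2}$ for some $\Theta$ of operator norm at most one. Put $J=A^{1/2}\Lambda(I+A)^{1/2}$. Then

$$
\operatorname{Tr}[\Lambda B\Lambda\bar B]=\operatorname{Tr}[\bar J\,\Theta\,J\,\bar\Theta]\le\|J\|_F^2=\operatorname{Tr}[\Lambda A\Lambda(I+A)] ,
$$

which proves Eq. (3).

## Appendix B: Effect of loss

We use the purification method of Escher, de Matos Filho and Davidovich [22]. Let $\hat L_i$ count the photons lost at node $i$. A phase rotation of the environment leaves the output unchanged, so for any real $\gamma_i$,

$$
v^{\mathsf T}Hv\le4\operatorname{Var}\sum_i\big(v_i\hat N_i-\gamma_i\hat L_i\big).
$$

Given the input photon numbers, the lost photon numbers are independent binomial variables. Put $v'_i=v_i-(1-\eta_i)\gamma_i$ and $H_0=8(G+D_n)$. The law of total variance and Eq. (3) give

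$$
v^{\mathsf T}Hv\le v'^{\mathsf T}H_0v'+4\sum_i\gamma_i^2\eta_i(1-\eta_i)n_i . \tag{B1}
$$

For $S=D_n^{-1/2}GD_n^{-1/2}$, Eq. (8) reads $\Sigma=H_0^{-1}+E$ with $E=D_\ell D_n^{-1}/4$. Set $y=\Sigma^{-1}v$ and $\gamma_i=y_i/(4\eta_in_i)$. Then $v'=v-Ey=H_0^{-1}y$, and the right side of Eq. (B1) equals

$$
y^{\mathsf T}H_0^{-1}y+y^{\mathsf T}Ey=v^{\mathsf T}\Sigma^{-1}v .
$$

Thus $H\preceq\Sigma^{-1}$.

## Appendix C: Lower bound using the signs of the weights

Let $n_{j\pm}$ be the photon numbers of the two sign classes on line $j$, and let $m_j=n_{j+}+n_{j-}$. Empty classes are omitted from all sums. Define a matrix $R$ with one column per line by

$$
R_{ij}=\pm\sqrt{m_j/n_{j\pm}}
$$

if node $i$ belongs to class $(j,\pm)$, and $R_{ij}=0$ otherwise.

The columns of $R$ have disjoint supports, so $R^{\mathsf T}D_nR\preceq2D_m$. By Eq. (2), the terms of $(R^{\mathsf T}GR)_{jj}$ that link opposite signs are not positive, and

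$$
(R^{\mathsf T}GR)_{jj}\le\sum_\pm\frac{m_j}{n_{j\pm}}\,n_{j\pm}^2=m_j^2 .
$$

Hence $S'=D_m^{-1/2}R^{\mathsf T}GRD_m^{-1/2}$ is positive semidefinite with trace at most $N$. Equation (3) gives

$$
R^{\mathsf T}HR\preceq8D_m^{1/2}(2I+S')D_m^{1/2}.
$$

Restricting Eq. (1) to $V=RV'$ and applying Eq. (11) with $c=2$, we obtain

$$
\mathcal E(H)\ge\frac{\|D_m^{-1/2}R^{\mathsf T}W\|_*^2}{8(N+2k)} . \tag{C1}
$$

Row $j$ of $R^{\mathsf T}W$ is $\beta_je_j$, where Hölder's inequality gives

$$
\beta_j=\sum_\pm\omega_{j\pm}\sqrt{m_j/n_{j\pm}}\ge\big(\omega_{j+}^{2/3}+\omega_{j-}^{2/3}\big)^{3/2}.
$$

Shrinking rows cannot increase the nuclear norm, and $\sum_jm_j\le N$. The numerator in Eq. (C1) is therefore at least $\mathcal K(\widetilde W)/N$. This proves Eq. (13).

If $W$ is sign-balanced, then $\widetilde W=\sqrt2\,W'$, where $W'$ has rows $(\omega_{j+}+\omega_{j-})e_j$. Given a distribution $\pi'$ on the lines, put $\pi_i=\pi'_j|c_i|/(\omega_{j+}+\omega_{j-})$ for node $i$ on line $j$. Then

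$$
W^{\mathsf T}D_\pi^{-1}W=W'^{\mathsf T}D_{\pi'}^{-1}W',
$$

so the two rescaled matrices have the same nonzero singular values. Hence $\mathcal K(\widetilde W)=2\mathcal K(W')\ge2\mathcal K(W)$. Together with Eq. (7), this proves Eq. (14).

For Eq. (15), the choice $\pi_i=\|w_i\|/\sigma$ gives $W^{\mathsf T}D_\pi^{-1}W=\sigma^2I/k$, so $\mathcal K\le k\sigma^2$. Conversely, the matrix $Q$ with rows $\sqrt{k/(\sigma\|w_i\|)}\,w_i$ satisfies $Q^{\mathsf T}Q=I$. For every admissible $\pi$, Hölder's inequality then gives

$$
\|D_\pi^{-1/2}W\|_*\ge\operatorname{Tr}Q^{\mathsf T}D_\pi^{-1/2}W=\sqrt{k/\sigma}\sum_i\|w_i\|^{3/2}\pi_i^{-1/2}\ge\sqrt k\,\sigma .
$$

## Appendix D: Lower bound for separate sources

*A geometric inequality –* Let $y_t\in\mathbb R^k$ be finitely many vectors. Suppose every $\epsilon\in\{\pm1\}^k$ can be written as $\epsilon=\sum_tg_t(\epsilon)\,y_t$ with $g_t(\epsilon)\ge0$. Put $Y^2=\sum_t\|y_t\|^2$ and $\bar g=\mathbb E\sum_tg_t(\epsilon)$, with $\epsilon$ uniformly distributed. We claim that

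$$
Y^2\,\bar g^{\,2}\ge k^3/16 . \tag{D1}
$$

Estimates of this type are related to the volume bounds of Ball and Pajor [23]. We give a direct proof.

Let $\xi_t$ be independent exponential variables of mean $b=\sqrt k/Y$, independent of $\epsilon$, and put $O_t=g_t(\epsilon)+\xi_t$. The relative entropy of the law of $g+\xi_t$ with respect to that of $\xi_t$ is $g/b$ for $g\ge0$. Mutual information is at most the average relative entropy to any fixed reference law, so

$$
I(\epsilon;O)\le\bar g/b .
$$

Let $h=\mathbb E[\epsilon\,|\,O]$. Independence of the components $\epsilon_a$ and Pinsker's inequality give

$$
I(\epsilon;O)\ge\sum_aI(\epsilon_a;O)\ge\tfrac12\,\mathbb E\|h\|^2 .
$$

The vector $\epsilon'=\sum_t(O_t-b)y_t$ is a function of $O$. It equals $\epsilon$ plus independent zero-mean noise of mean square $b^2Y^2=k$. Therefore

$$
k=\mathbb E\,\epsilon\cdot\epsilon'=\mathbb E\,h\cdot\epsilon'\le\sqrt{2k\,\mathbb E\|h\|^2},
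$$

and $\mathbb E\|h\|^2\ge k/2$. It follows that $\bar g\ge bk/4$, which is Eq. (D1).

*Application –* Let source $t$ send $n_i^{(t)}$ photons to node $i$. Its matrix $A$ has rank one, so its matrix $G$ is $n^{(t)}n^{(t)\mathsf T}$. The QFIM is additive over independent sources, and Eq. (3) gives

$$
H\preceq H_1=8\Big(\sum_tn^{(t)}n^{(t)\mathsf T}+D_n\Big).
$$

Let $V=H_1^{-1}W$ have rows $v_i$. Put $y_t=\sqrt8\,V^{\mathsf T}n^{(t)}$ and $z_i=\sqrt{8n_i}\,v_i$. Then

$$
w_i=\sqrt8\sum_tn_i^{(t)}y_t+\sqrt{8n_i}\,z_i,\qquad \sum_t\|y_t\|^2+\sum_i\|z_i\|^2=\mathcal E(H_1). \tag{D2}
$$

Add to the $y_t$ the $2k$ signed coordinate vectors of length $\tau$, where $2k\tau^2=\sum_i\|z_i\|^2$. The enlarged family has $Y^2=\mathcal E(H_1)\le\mathcal E(H)$.

Each $z_i$ is a nonnegative combination of the added vectors, with coefficients summing to $\|z_i\|_1/\tau\le\sqrt k\,\|z_i\|/\tau$. Multiplying the first relation in Eq. (D2) by $M$ thus expresses every $\epsilon$ as a nonnegative combination, with

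$$
\bar g\le\sqrt8\,N+\frac{\sqrt{8k}}{\tau}\sum_i\sqrt{n_i}\,\|z_i\|\le\sqrt8\,N+4k\sqrt N .
$$

Substituting into Eq. (D1) proves Eq. (17).

## Appendix E: Exact constant and its complexity

Let $P_i$ project onto the two quadratures of node $i$, and put $X_i=\Xi^{1/2}P_i\Xi^{1/2}$. Then $G^\Xi_{ij}=\operatorname{Tr}X_iX_j$, so $G^\Xi\succeq0$. The minimum in Eq. (18) exists because Eq. (1) is lower semicontinuous and the domain is compact.

*Proof of Eq. (19) –* Let $\Gamma$ be the matrix of uncentered, symmetrized second moments of the sensing quadratures, with the vacuum at $I/2$. Equation (A1) becomes

$$
4\operatorname{Cov}(\hat N_i,\hat N_j)=2G^\Gamma_{ij}-\delta_{ij}-8|\alpha_i|^2|\alpha_j|^2 .
$$

Hence $H\preceq2G^\Gamma$. Since $\operatorname{Tr}\Gamma\le2N+M$, taking $\Xi=\Gamma/\operatorname{Tr}\Gamma$ gives the lower bound.

Conversely, $\Gamma=I/2+2N\Xi$ is the covariance matrix of a zero-mean Gaussian state with $N$ photons. Its Gaussian purification has $H=2G^\Gamma-I\succeq8N^2G^\Xi$, which gives the upper bound.

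*Hardness –* The NP-complete problem PARTITION asks whether positive integers $a_1,\dots,a_d$ admit signs with $\sum_i\pm a_i=0$. Take $M=k=d+2$ and

$$
W=\begin{pmatrix}I_d&b&b'\\ b^{\mathsf T}&1&0\\ b'^{\mathsf T}&0&1\end{pmatrix},\qquad b_i=\frac{a_i^2}{\|a\|^2},\quad b'_i=\frac1d .
$$

Real unit vectors $x_i$ with $(x_i\cdot x_j)^2=W_{ij}$ exist exactly when the instance has a solution. Indeed, $x_1,\dots,x_d$ must be orthonormal. The last two vectors then lie in their span, with coordinates $\pm a_i/\|a\|$ and $\pm1/\sqrt d$. They can be orthogonal if and only if some signed sum vanishes.

It remains to show that such vectors exist exactly when $\mathcal C(W)\le M^3$.

If they exist, let the position entries of $\Xi$ be $x_i\cdot x_j/M$ and set all other entries to zero. Then $G^\Xi=W/M^2$ and $\mathcal E(G^\Xi)=M^2\operatorname{Tr}W=M^3$.

Conversely, suppose $\mathcal E(G^\Xi)\le M^3$. Write $W=G^\Xi V$, so that $\mathcal E(G^\Xi)=\operatorname{Tr}V^{\mathsf T}G^\Xi V$. Put $\pi_i=\operatorname{Tr}X_i$. These numbers are positive, sum to one, and satisfy $G^\Xi_{ii}\le\pi_i^2$. Convexity and the Cauchy-Schwarz inequality give

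$$
M^{3/2}\le\sum_i\pi_i^{-1/2}=\operatorname{Tr}D_\pi^{-1/2}G^\Xi V\le\Big(\sum_i\frac{G^\Xi_{ii}}{\pi_i}\Big)^{1/2}\mathcal E(G^\Xi)^{1/2}\le M^{3/2}.
$$

Every step is therefore an equality. The first forces $\pi_i=1/M$. The last forces $\operatorname{Tr}X_i^2=(\operatorname{Tr}X_i)^2$, so $X_i=x_ix_i^{\mathsf T}/M$ for unit vectors $x_i$. Equality in the Cauchy-Schwarz step forces $W\propto G^\Xi$, and comparing diagonals gives $W=M^2G^\Xi$. Hence $(x_i\cdot x_j)^2=W_{ij}$, which completes the reduction.

## References

[1] C. M. Caves, Phys. Rev. D **23**, 1693 (1981).

[2] T. J. Proctor, P. A. Knott, and J. A. Dunningham, Phys. Rev. Lett. **120**, 080501 (2018).

[3] W. Ge, K. Jacobs, Z. Eldredge, A. V. Gorshkov, and M. Foss-Feig, Phys. Rev. Lett. **121**, 043604 (2018).

[4] T. Matsubara, P. Facchi, V. Giovannetti, and K. Yuasa, New J. Phys. **21**, 033014 (2019).

[5] Z. Gong and S. Guha, arXiv:2606.00256.

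[6] M. Reichert, M. Sanz, and N. Fabre, arXiv:2603.24778.

[7] C. Oh, L. Jiang, and C. Lee, *Distributed quantum phase sensing for arbitrary positive and negative weights*, arXiv:2108.04119.

[8] M. Malitesta, A. Smerzi, and L. Pezzè, arXiv:2109.09178.

[9] W. Ge and K. Jacobs, arXiv:2412.01074.

[10] J. Rubio, P. A. Knott, T. J. Proctor, and J. A. Dunningham, J. Phys. A **53**, 344001 (2020).

[11] J. Bringewatt, I. Boettcher, P. Niroula, P. Bienias, and A. V. Gorshkov, arXiv:2104.09540.

[12] L. O. Conlon, E. Abbasgholinejad, Z.-Y. Wei, J. Bringewatt, and A. V. Gorshkov, arXiv:2612.27374.

[13] C. N. Gagatsos, D. Branford, and A. Datta, Phys. Rev. A **94**, 042342 (2016).

[14] M. Gessner, A. Smerzi, and L. Pezzè, Nat. Commun. **11**, 3817 (2020).

[15] *From classical scattering data to Heisenberg-scaling multiparameter sensing*, arXiv:2612.07464.

[16] A. Rai, P. Facchi, and V. Tamma, arXiv:2607.24657.

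[17] J. Liu, H. Yuan, X.-M. Lu, and X. Wang, J. Phys. A **53**, 023001 (2020).

[18] H. P. Yuen, Phys. Lett. A **56**, 105 (1976).

[19] H. Fawzi, J. Gouveia, P. A. Parrilo, R. Z. Robinson, and R. R. Thomas, Math. Program. **153**, 133 (2015).

[20] *NP-Hardness of Choosing Optimal Gaussian Probe Light in Quantum Metrology*, arXiv:2612.47362.

[21] W. Górecki and R. Demkowicz-Dobrzański, Phys. Rev. A **106**, 022424 (2022).

[22] B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[23] K. Ball and A. Pajor, Proc. Amer. Math. Soc. **110**, 225 (1990).
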